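\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}

\begin{document}

\title{Controllability of sparse random networks from a single node}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Slotine and Barab\'asi showed that the number of driver nodes of a directed network with generic edge weights is determined by its directed matching ratio. We study networks in which every edge has the same weight, so that no genericity is available. Consider the directed Erd\H{o}s--R\'enyi graph with any constant mean out-degree $c>1$. We prove that with high probability every nonzero eigenvalue of its giant strong component has geometric multiplicity one, and that at almost every vertex of this component none of the corresponding eigenvectors vanishes. Hence a single node can steer the giant component from any state to zero. It also follows that for $c\ne e$ the matching formula gives the minimum number of nodes needed to control the unweighted network, up to an error that is bounded in probability.
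\end{abstract}

\section{Introduction and results}

Liu, Slotine and Barab\'asi \cite{LSB} asked how many nodes of a large directed network have to be driven from outside in order to control a linear dynamics on it. For generic edge weights they expressed the answer through the directed matching ratio $m(G)$. Beringer and Tim\'ar \cite{BT}, extending \cite{EL} and \cite{BLS}, proved that this ratio is concentrated and converges for the standard sparse network models.

The weights of a given network need not be generic, and in the most basic case they are all equal. Controllability then depends on the adjacency matrix $A$ itself: a set of nodes controls the network if and only if no eigenvector of $A$ vanishes on this set. This is the exact controllability problem of Yuan, Zhao, Di, Wang and Lai \cite{YZ}. Matchings give information about the eigenvalue $0$. At the other eigenvalues one has to exclude algebraic coincidences, and a single coincidence is invisible in the local weak limit.

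Our main theorem excludes these coincidences for the directed Erd\H{o}s--R\'enyi graph $D(n,c/n)$, in the whole supercritical range. We write $\C$ for the giant strong component and $A_\C$ for its adjacency matrix.

\begin{theorem}[Eigenvectors of the giant component]\label{thm.main}
Let $c>1$ and $D\ge1$ be fixed, and let $G=D(n,c/n)$. The following hold with high probability.

1) Every nonzero eigenvalue of $A_\C$ has geometric multiplicity one, and its degree over $\Q$ is larger than $D$.

2) All but $o(n)$ of the vertices $v$ from which $\C$ can be reached have this property: if $\la$ is a nonzero eigenvalue of $A_\C$, $Ax=\la x$ and $x\ne0$, then $x_v\ne0$.
\end{theorem}

The eigenvalue $0$ has to be excluded. Two vertices with the same unique out-neighbor give equal rows, so $\ker A$ and $\ker A_\C$ have linear dimension. The theorem concerns geometric multiplicities; we do not prove that the eigenvalues are algebraically simple.

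Results of this type were known for graphs of growing degree. Tao and Vu \cite{TV} proved that dense undirected random graphs have simple spectrum, and O'Rourke and Touri \cite{OT} proved Godsil's conjecture on their controllability. Simplicity of the spectrum was extended to polynomial degrees by Luh and Vu \cite{LV}, and to polylogarithmic degrees by Lopatto and Luh \cite{LL}. The closest result to ours is that of Luh and O'Rourke \cite{LO}, who proved controllability from a single vertex for dense directed random graphs. These proofs use Littlewood--Offord theory and need many random entries in each row. For constant degree, the eigenvalue $0$ was treated by Bordenave, Lelarge and Salez \cite{BLSr} and by Glasgow, Kwan, Sah and Sawhney \cite{GKSS}. We know of no earlier result of the kind of Theorem \ref{thm.main} for random graphs of bounded average degree.

The proof starts, as in \cite{TV}, by removing one row of the matrix. If an eigenvector vanishes at $v$, then the other rows determine it up to $n$ possibilities. So it suffices to show that a random row, which typically has boundedly many nonzero entries, satisfies the missing equation with probability $o(1/n)$.

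Section \ref{s.structure} collects the properties of the graph that we need. In Section \ref{s.values} we study the repeated entries of an eigenvector. The main tool is Lemma \ref{lem.exchange}, which exchanges rows of the matrix for equalities between entries and so makes a union bound possible. One of its two applications is an entropy computation of the kind used for random regular graphs in \cite{BS,Hu,Me}. In Section \ref{s.vanish} we show that if the above probability is not $o(1/n)$, then many entries lie in a rational affine subspace of bounded dimension. Along each edge the direction of this subspace is multiplied by $\la$. A short path that returns to the subspace then bounds the degree of $\la$. Eigenvalues of bounded degree are excluded separately.

We now state the consequences for control; the definitions are in Subsection \ref{ss.control}. Let $N(G)$ be the minimum size of a set of vertices from which the unweighted network $G$ is controllable. Computing such a minimum is NP-hard for general linear systems \cite{Ol}.

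\begin{theorem}[Controllability with equal weights]\label{thm.control}
Let $c>1$ and $G=D(n,c/n)$.

1) With high probability the network $\C$ is null controllable from the single vertex $v$, for all but $o(n)$ vertices $v\in\C$.

2) The network $G$ is null controllable from a set of $O_P(1)$ vertices.

3) We have $N(G)=\dim\ker A+O_P(1)$. If $c\neq e$, then
\[
N(G)=n\,(1-m(G))+O_P(1).
\]
\end{theorem}

The directed Erd\H{o}s--R\'enyi graph of \cite{BT} is obtained by orienting the edges of an undirected one. It has the law of $D(n,p)$ conditioned on having no cycle of length two. This event has probability bounded away from $0$, so both theorems hold for that model as well.

\subsection{Notations}

Graphs are directed and have vertex set $[n]=\{1,\dots,n\}$. Paths, walks and cycles follow the orientation, while balls and neighborhoods ignore it. The entry $A_{uv}$ is the number of edges from $u$ to $v$. For $W\subseteq[n]$ let $A_W$ be the principal submatrix on $W$. Let $E_\la=\ker(A-\la)\subseteq\CC^n$. The ratio $m(G)$ is $1/n$ times the maximum size of a set of edges with distinct heads and distinct tails.

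We abbreviate ``with probability tending to $1$'' to whp, and $O_P(1)$ denotes a sequence that is bounded in probability. All constants may depend on $c$.

\subsection{Controllability and eigenvectors}\label{ss.control}

\begin{defi}[Controllability and null controllability]
Given $I\subseteq[n]$, consider the system
\[
\xi(k+1)=A^{T}\xi(k)+\sum_{v\in I}u_v(k)e_v .
\]
The network is \emph{controllable} from $I$ if the inputs $u_v$ can take any state to any other state in finitely many steps. It is \emph{null controllable} from $I$ if they can take any state to $0$.
\end{defi}

By the Hautus criterion \cite{Ha}, the network is controllable from $I$ if and only if no eigenvector of $A$ vanishes on $I$. It is null controllable from $I$ if and only if no eigenvector with a nonzero eigenvalue vanishes on $I$.

We use the following results of Karp \cite{Ka} and {\L}uczak \cite{Lu}. Let $\beta\in(0,1)$ solve $\beta=1-e^{-c\beta}$. Then whp $|\C|=(\beta^2+o(1))n$, and each vertex that cannot be reached from $\C$ can be reached from only $O(\log n)$ vertices. The second largest strong component has size $O_P(1)$. Hence whp the strong components other than $\C$ are single vertices or cycles, and these \emph{small cycles} have total length $O_P(1)$.

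\begin{proof}[Proof of Theorem \ref{thm.control}, assuming Theorem \ref{thm.main}]
The eigenvalues of the small cycles are roots of unity of order $O_P(1)$, so whp none of them is an eigenvalue of $A_\C$. Then every eigenvector of $A_\C$ with a nonzero eigenvalue extends to one of $A$. This gives part 1).

For part 2), take one vertex as in part 2) of Theorem \ref{thm.main} and one vertex from each small cycle. Let $x$ be an eigenvector of $A$ whose eigenvalue is nonzero and is not an eigenvalue of $A_\C$. Take a strong component that meets the support of $x$ and from which no other such component can be reached. The restriction of $x$ to it is an eigenvector. So this component is a small cycle, and $x$ vanishes nowhere on it.

For part 3), the criterion gives $N(G)\ge\dim\ker A$. There is a set of $\dim\ker A$ vertices on which no nonzero element of $\ker A$ vanishes, and adding the set of part 2) gives the upper bound. Finally, it is proved in \cite{GKSS} that for $c\ne e$ the rank of an $n\times n$ matrix with independent Bernoulli$(c/n)$ entries differs by $O_P(1)$ from the matching number of the associated bipartite graph. Deleting the $O_P(1)$ nonzero diagonal entries changes both by $O_P(1)$.
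\end{proof}

\subsection{The network model and its limit}\label{ss.model}

We will work with the \emph{Poisson model}, in which all entries $A_{uv}$ are independent Poisson$(c/n)$ variables. Let $\rho_v$ be the multiset of out-neighbors of $v$; we call it the \emph{row} of $v$. The rows are independent, and each consists of a Poisson$(c)$ number of independent uniform vertices. The law of the graph does not change if all edges are reversed.

Conditioned on having no loops or multiple edges, the Poisson model is $D(n,p)$ with $p=c/(n+c)$. This event has probability bounded away from $0$. None of our arguments is affected if $c$ is replaced by a sequence tending to $c$. Hence events of vanishing probability in the Poisson model have vanishing probability in $D(n,c/n)$.

Let $\OO$ be the event that every cycle of the graph lies in $\C$. We will prove the following.

\begin{prop}\label{prop.main}
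In the Poisson model, each of the following events has probability tending to $0$.

1) For fixed $D$: the event $\OO$ holds, and $A$ has a nonzero eigenvalue of degree at most $D$.

2) The event $\OO$ holds, $\C$ can be reached from vertex $1$, and some eigenvector with a nonzero eigenvalue vanishes at vertex $1$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm.main}, assuming Proposition \ref{prop.main}]
On $\OO$ the nonzero eigenvalues of $A$ and $A_\C$ are the same, and restriction to $\C$ is a bijection between the eigenspaces. By symmetry and Markov's inequality, the probability that $\OO$ holds and part 2) of the theorem fails tends to $0$. An eigenspace of dimension at least two contains an eigenvector vanishing at any prescribed vertex, so the same is true for part 1).

Now let $G=D(n,c/n)$ and obtain $G'$ by deleting the edges of the small cycles. Whp $G'$ satisfies $\OO$ and has the same giant component. There are at most $n^k$ ways to add disjoint cycles of total length $k$ to a graph, and adding them multiplies its probability by $(c/(n-c))^k$. So on the event that the small cycles have total length at most $L$, the law of $G'$ is at most a constant $C_L$ times the law of $G$. Hence the theorem holds for $G'$, and part 1) follows for $G$.

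Whp no nonzero eigenvalue $\la$ of $A_\C$ is an eigenvalue of a small cycle. Then the $\la$-eigenvectors of $G$ and $G'$ vanish at all vertices that cannot reach $\C$. Normalized to agree on $\C$, they can differ only at a vertex that can reach a small cycle from which $\C$ can be reached. There are $o(n)$ such vertices, which proves part 2).
\end{proof}

From now on $G$ is the Poisson model, and \emph{eigenvalue} and \emph{eigenvector} always refer to nonzero eigenvalues.

The graphs $G$ converge locally in probability to the Galton--Watson tree in which each vertex has independent Poisson$(c)$ numbers of new in- and out-neighbors; see \cite{BT,vdH}. Since $|\C|=(\beta^2+o(1))n$, the set $\C$ converges jointly with the graph to the set of vertices that have both an infinite forward and an infinite backward path. We denote this set by $\C$ too. Local convergence also implies the following:
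\begin{equation}\label{eq.ui}
\parbox{0.82\textwidth}{for all $\eps,r$ there is a $\delta>0$ such that whp the $r$-neighborhood of every set of at most $\delta n$ vertices has at most $\eps n$ vertices.}
\end{equation}

\begin{lemma}\label{lem.upstream}
For every $\eps>0$ there is an $L$ such that whp all but $\eps n$ vertices are the starting point of at most $L$ walks that avoid $\C$, except possibly at their last vertex.
\end{lemma}

\begin{proof}
By local convergence and K\"onig's lemma, it suffices to show that in the limit tree almost surely no infinite path from the root avoids $\C$. At a vertex of such a path, no in-edge off the path is the end of an infinite backward path. The expected number of paths of length $k$ from the root with this property is at most $(ce^{-c\beta})^k$, and $ce^{-c\beta}<1$.
\end{proof}

\section{Structure of the network}\label{s.structure}

\subsection{Supports and multiplicities}

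We begin with three crude bounds that hold for all eigenvalues at once.

\begin{lemma}\label{lem.support}
There is a $\sigma>0$ such that whp, if $\OO$ holds, then every eigenvector has at least $\sigma n$ nonzero entries.
\end{lemma}

\begin{proof}
Let $S$ be the support of an eigenvector. Every vertex of $S$ has an edge into $S$, and no vertex outside $S$ has exactly one edge into $S$. The expected number of such sets of size $s\le\sigma n$ is at most
\[
\binom ns\Big(\frac{cs}n\Big)^s\Big(1-\frac{cs}ne^{-cs/n}\Big)^{n-s}
\le\Big(c\exp\big\{1-c(1-\sigma)e^{-c\sigma}\big\}\Big)^s .
\]
Since $ce^{1-c}<1$, the base is less than $1$ for small $\sigma$. So whp there is no such set with $\omega_n\le s\le\sigma n$, for any $\omega_n\to\infty$.

Suppose that $s<\omega_n$. The set $S$ contains a cycle, so it meets $\C$. Hence some $v\in\C\setminus S$ has an edge into $S$, and therefore at least two. Then $S\cup\{v\}$ spans more edges than vertices. If $\omega_n$ grows slowly enough, whp no set of at most $\omega_n$ vertices does so.
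\end{proof}

\begin{lemma}\label{lem.radius}
There is an $R$ such that whp all eigenvalues have modulus at most $R$.
\end{lemma}

\begin{proof}
Let $k=\lfloor\frac12\log n\rfloor$. The $k$th power of the spectral radius is at most the number of walks of length $k$. A step of a walk uses a new edge to a new vertex, a new edge to a visited vertex, or an old edge. If there are $s$ steps of the second kind, then the graph traced by the walk has out-degrees at most $s+1$. So the expected number of walks is at most
\[
n\,(3c)^k\sum_{s\ge0}(k/n)^s(s+1)^k\le n\,(3c)^k\sum_{s\ge0}(k/\sqrt n)^s\le 2n(3c)^k
\]
for large $n$. By Markov's inequality $R=3ce^5$ works.
\end{proof}

The next lemma is in the spirit of L\"uck's approximation theorem \cite{Lk}. It uses that a directed tree has a height function.

\begin{lemma}\label{lem.nullity}
For every $\eps>0$, whp $\dim\ker(A_W-\la)\le\eps n$ for all $W\subseteq[n]$ and all $\la\ne0$.
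\end{lemma}

\begin{proof}
Choose $\Delta$ so that whp at most $\eps n/2$ vertices have total degree above $\Delta$. Remove these from $W$ and let $B$ be the remaining matrix. It suffices to show that $g=\dim\ker(B-\la)\le\eps n/2$. If $g>0$, then $\la$ is a nonzero algebraic integer. Replacing it by a Galois conjugate, we may assume $1\le|\la|\le\Delta$.

Let $r=\lceil4/\eps\rceil$. For an $r$th root of unity $\omega$ put
\[
M_\omega=(B-\omega\la)^*(B-\omega\la)/(4\Delta^2),
\]
whose spectrum lies in $[0,1]$. On a tree there is an integer function $h$ that increases by one along each edge, and conjugation by $\mathrm{diag}(\omega^{h})$ turns $B$ into $\omega B$. So the diagonal entry of $(I-M_\omega)^k$ at a vertex whose $2k$-ball in $G$ is a tree does not depend on $\omega$. Hence for fixed $k$ we have $\mathrm{tr}(I-M_\omega)^k\ge g-o(n)$, uniformly in $W$ and $\la$.

Let $V_\omega$ be the spectral subspace of $M_\omega$ for the interval $[0,\eta^2]$. Then
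\[
\dim V_\omega\ge g-o(n)-(1-\eta^2)^kn,
\]
and $\|(B-\omega\la)f\|\le2\Delta\eta\|f\|$ for $f\in V_\omega$.

Suppose that $\sum_\omega f_\omega=0$ with $f_\omega\in V_\omega$. Apply to this sum the Lagrange interpolation polynomials of the points $\omega\la$, evaluated at $B$. We get $\|f_\omega\|\le C\eta\sum_{\omega'}\|f_{\omega'}\|$, where $C$ depends only on $r$ and $\Delta$. For small $\eta$ all $f_\omega$ must vanish, so $\sum_\omega\dim V_\omega\le n$. Taking $k$ large gives $g\le\eps n/2$.
\end{proof}

\subsection{Short paths in the giant component}

The giant component is not an expander, but sets of linear size in it are well connected.

\begin{lemma}\label{lem.path}
For every $\eps>0$ there are $\delta>0$ and $K$ such that whp the following holds. If $F,F'\subseteq\C$ have at least $\eps n$ vertices each and $|Z|\le\delta n$, then there is a path of length at most $K$ from $F$ to $F'$ that avoids $Z$.
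\end{lemma}

\begin{proof}
We first find a path with no bound on its length. We need two observations.

The first is that there is an $\eps'\in(0,\eps/3)$ such that for each fixed $j$, whp for every $F'$ as above, at least $2\eps'n$ vertices start a walk of length $j$ ending in $F'$. Let $c^jw_j^+(v)$ and $c^jw_j^-(v)$ be the numbers of walks of length $j$ starting and ending at $v$. In the limit tree $w_j^\pm$ are martingales bounded in $L^2$, and their limits are almost surely positive on $\C$. So there are $\theta,C>0$, independent of $j$, such that whp $\sum_vw_j^+(v)^2\le Cn$, and $w_j^-\ge\theta$ on all but $\eps n/2$ vertices of $\C$. If $I$ is the set of starting points in question, then
\[
\theta\eps n/2\le\sum_{u\in F'}w_j^-(u)\le\sum_{v\in I}w_j^+(v)\le(Cn|I|)^{1/2},
\]
which proves the observation.

For a set $N$ let $N'$ be the set of vertices with an edge into $N$. The second observation is that for small $\delta'>0$, whp no set $N$ with $\eps'\le|N|/n\le\beta-\eps'$ satisfies $|N\triangle N'|\le\delta'n$. Indeed, if $|N|=sn$, then the vertices belong to $N'$ independently with probability $f=1-e^{-cs}$. So the expected number of such sets of this size is at most
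\[
\exp\Big\{-n\Big(s\log\frac sf+(1-s)\log\frac{1-s}{1-f}-O(\delta'\log(1/\delta'))\Big)\Big\}.
\]
This is exponentially small, because $f-s$ is bounded away from $0$ in our range.

Choose $J\ge2/\delta'$ so large that whp at most $(\beta+\eps/3)n$ vertices start a walk of length $J$. Let $N_j$ be the set of vertices from which $F'$ can be reached by a walk of length at least $j$ that avoids $Z$. These sets decrease, and $N_{j+1}=N_j'\setminus Z$. For some $j\in[J,2J]$ we have $|N_j\setminus N_{j+1}|\le\delta'n/2$.

If $\delta$ is small, then $|N_j\triangle N_j'|\le\delta'n$, and $|N_j|\ge\eps'n$ by the first observation and \eqref{eq.ui}. By the second observation $|N_j|>(\beta-\eps/3)n$. Every vertex of $N_j\cup F$ starts a walk of length $J$, so $N_j$ and $F$ intersect. This gives a path.

To bound the length, let $|Z|\le\delta n/2$ and $K=\lceil2/\delta\rceil$. Suppose that all paths from $F$ to $F'$ in $G-Z$ are longer than $K$. Then for each $1\le i\le K$, the vertices at directed distance $i$ from $F\setminus Z$ in $G-Z$ meet all these paths. One of these $K$ disjoint sets has at most $\delta n/2$ vertices. Adding it to $Z$ contradicts what we have just proved.
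\end{proof}

\section{Repeated entries of eigenvectors}\label{s.values}

Let $Ax=\la x$. We write $\nu=\frac1n\sum_u\delta_{x_u}$ for the empirical distribution of the entries, and $\nu_\Phi=\frac1n\sum_{u\in\Phi}\delta_{x_u}$ for $\Phi\subseteq[n]$. Let $\rho$ be a new, independent random row, and let $\pi$ be the law of $x(\rho)=\sum_{u\in\rho}x_u$. For a set $\E$ of possible rows put
\[
p(v;\E)=\pr_\rho\big(\rho\in\E,\ x(\rho)=\la x_v\big).
\]
The actual row satisfies $x(\rho_v)=\la x_v$. So if $\rho_v\in\E$, then $p(v;\E)$ measures how likely this was.

Let $\E_j(\Phi)$ be the set of rows with at least $j$ elements in $\Phi$, counted with multiplicity. Summing over the choice of these elements, the Mecke formula for the Poisson process $\rho$ gives
\begin{align}
\pr_\rho\big(\rho\in\E_1(\Phi),\ x(\rho)\in Y\big)&\le c\max_{y\in\CC}\nu_\Phi(Y-y)\qquad(Y\subseteq\CC),\label{eq.one}\\
p(v;\E_2(\Phi))&\le c^2(\nu_\Phi*\nu_\Phi*\pi)(\la x_v).\label{eq.two}
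\end{align}

We do not know yet that the eigenspaces are lines, so we need the following notion.

\begin{defi}[General eigenvector]
An eigenvector $x\in E_\la$ is \emph{general} if the space
\[
\{f\in E_\la: f_u=f_v\text{ whenever }x_u=x_v\}
\]
has codimension at most one in $E_\la$.
\end{defi}

Every nonzero subspace of codimension at most one in $E_\la$ contains a general eigenvector, since it is not a finite union of proper subspaces.

\subsection{Exchanging rows for equalities}

By the \emph{row equation} of $v$ we mean the equation $f(\rho_v)=zf_v$ for $f\in\CC^n$, where $z$ is a parameter. Consider a system of row equations and equations of the form $f_u=f_v$. Call $\la$ \emph{special} for the system if its rank at $z=\la$ is smaller than its rank over $\CC(z)$. A special value is a root of a fixed nonzero minor, so there are at most $n$ of them.

\begin{lemma}\label{lem.exchange}
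Let $x\in E_\la$ be a general eigenvector. Let $T,S\subseteq[n]$, and let $r:T\to S$ satisfy $x_v=x_{r(v)}$ for all $v\in T$. Put $g=\dim\ker(A_{[n]\setminus T}-\la)$. Then there are $T_1,T_2\subseteq T$ with
\[
|T_1|\ge|T|-|S|-g,\qquad|T_2|\ge|T_1|-2,
\]
that have the following property. Take the row equations of all $v\notin T_2$ and the equations $f_v=f_{r(v)}$ for $v\in T_1$. Then $\la$ is special for this system, and its solution space $X$ at $z=\la$ satisfies $x\in X\subseteq E_\la$.
\end{lemma}

\begin{proof}
Let $W$ be the solution space at $z=\la$ of the row equations outside $T$. Then
\[
|T|\le\dim W\le|T|+\dim E_\la .
\]
Let $W'=\{f\in W:f_v=f_{r(v)}\text{ for all }v\in T\}$ and $X=W'\cap E_\la$. An element of $W'$ that vanishes on $S$ also vanishes on $T$, so $\dim W'\le|S|+g$. Since $x$ is general, $\dim X\ge\dim E_\la-1$.

Choose $T_1\subseteq T$ of size $\dim W-\dim W'$ whose equalities cut $W$ down to $W'$. Choose $T_3\subseteq T$ of size $\dim W'-\dim X$ whose row equations cut $W'$ down to $X$. Then $T_1$ is as large as claimed, and
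\[
|T_1|+|T_3|=\dim W-\dim X\le|T|+1 .
\]
With $T_2=T\setminus T_3$ the system has solution space $X$ at $z=\la$. If $\la$ is not special, then the rank over $\CC(z)$ is less than $n$. All the row equations together have rank $n$ over $\CC(z)$, so adding a suitable one increases this rank. It does not change the solution space at $z=\la$. Removing the corresponding vertex from $T_2$ finishes the proof.
\end{proof}

Once $T_1$, $T_2$, the restriction $r|_{T_1}$ and the rows outside $T_2$ are given, there are at most $n$ candidates for the pair $(\la,X)$. The rows in $T_2$ are still independent, and each has to satisfy its equation on all of $X$. Since $x\in X$, a random row lies in $\E$ and satisfies the equation of $v$ on $X$ with probability at most $p(v;\E)$. Thus each equality that we specify, apart from two, is paid for by the probability of one row.

The first application shows that a frequent value is rarely produced by an unlikely row.

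\begin{lemma}\label{lem.pin}
For every $\delta>0$ there is a $\kappa\in(0,1)$ such that whp the following holds. For every general eigenvector $x$, every $s\ge1/(\kappa n)$ and every $\E=\E_j(\Phi)$ with $j\in\{1,2\}$ and $\Phi\subseteq[n]$,
\[
\big|\{v:\ \nu(x_v)\ge s,\ \rho_v\in\E,\ p(v;\E)\le\kappa s\}\big|\le\delta n .
\]
\end{lemma}

\begin{proof}
We may assume that $sn$ is an integer and $s\le1$. Suppose that the set $T$ in the statement has more than $\delta n$ elements. Let $S$ contain one vertex for each value $a$ with $\nu(a)\ge s$, so that $|S|\le1/s\le\kappa n$. Apply Lemma \ref{lem.exchange}. If $\kappa\le\delta/4$, then by Lemma \ref{lem.nullity} we may assume $|T_1|\ge\delta n/2$.

There are at most $2n\cdot16^n$ choices of $(s,j,\Phi,S,T_1,T_2)$, and then at most $s^{-|T_1|}$ choices of $r|_{T_1}$. Reveal the rows outside $T_2$. We only have to consider those candidates $(\la,X)$ for which each row in $T_2$ succeeds with probability at most $\kappa s$. So the total probability is at most
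\[
2n^2\,16^n\max\Big(s^{-|T_1|}(\kappa s)^{|T_1|-2}\Big)\le2n^4\,16^n\kappa^{\delta n/2-2}.
\]
This tends to $0$ if $\kappa$ is small.
\end{proof}

\subsection{Eigenvectors with few values}

In the second application we keep track of the exact exponent.

\begin{lemma}\label{lem.few}
There is an $\eps_0>0$ such that for every $K$, whp, if $\OO$ holds, then no general eigenvector has $(1-\eps_0)n$ of its entries in a set of $K$ values.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a set of at most $K$ values of $x$, and suppose that $\nu_*=1-\nu(\Gamma)\le\eps_0<1/e$. Put $\eta=\eps_0/K$. For $a\in\Gamma$ let $q(a)$ be the least multiple of $\eta$ that exceeds $\pi(\la a)$. We claim that whp, for all such $x$ and $\Gamma$,
\begin{equation}\label{eq.entropy}
\sum_{a\in\Gamma}\nu(a)\log\frac{\nu(a)}{q(a)}\le-\nu_*\log\nu_*+\eps_0 .
\end{equation}

Apply Lemma \ref{lem.exchange} with $T=\{v:x_v\in\Gamma\}$ and with one vertex in $S$ for each element of $\Gamma$. By Lemma \ref{lem.nullity}, we may assume that $T_1$ and $T_2$ omit only $o(n)$ vertices of $T$. There are $e^{o(n)}$ choices for $S$ and for the numbers $\nu(a)$ and $q(a)$. Given these, the number of choices for $T$ and $r$ is at most
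\[
\exp\Big\{-n\sum_{a\in\Gamma}\nu(a)\log\nu(a)-n\nu_*\log\nu_*\Big\}.
\]
There are then $e^{o(n)}$ choices for $T_1$, $T_2$ and the candidate $(\la,X)$. The rows in $T_2$ succeed with probability at most $e^{o(n)}\prod_aq(a)^{n\nu(a)}$, where we used $q\ge\eta$. So the probability that \eqref{eq.entropy} fails is at most $e^{-\eps_0n+o(n)}$.

We have $\nu\log(\nu/q)\ge(\sqrt\nu-\sqrt q)^2+\nu-q$ and $\sum_aq(a)\le1+\eps_0$. So \eqref{eq.entropy} implies
\[
\sum_{a\in\Gamma}\big(\sqrt{\nu(a)}-\sqrt{q(a)}\big)^2\le\eps_0\log(1/\eps_0)+3\eps_0 .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq.tv}
\sum_{y\in\CC}|\nu(y)-\pi(\la y)|\le\eps_1,
\end{equation}
where $\eps_1$ depends only on $\eps_0$ and tends to $0$ with it.

Consider $\CC$ as a discrete additive group. It is torsion-free, so its compact dual group is connected. For a character $\chi$ let $\varphi(\chi)=\sum_y\nu(y)\chi(y)$ and $\chi_\la(y)=\chi(\la y)$. The automorphism $\chi\mapsto\chi_\la$ preserves Haar measure. The Fourier transform of $\pi$ is $\exp\{c(\varphi-1)\}$, so \eqref{eq.tv} gives
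\[
|\varphi(\chi_\la)|\le\exp\{c(|\varphi(\chi)|-1)\}+\eps_1 .
\]
Since $c>1$, we can fix $s<1$ so close to $1$ that $e^{c(s-1)}<s$ and $s^2>\max\{1-\sigma,1-e^{-c}/2\}$. Then fix $s'\in(s,1)$ and $\eps_0$ such that $e^{c(s'-1)}+\eps_1\le s$.

Now $|\varphi(\chi)|\le s'$ implies $|\varphi(\chi_\la)|\le s$. By invariance, the open set $\{s<|\varphi|<s'\}$ has Haar measure $0$, so it is empty. As $\varphi$ is continuous and equals $1$ at the trivial character, connectedness gives $|\varphi|>s$ everywhere.

By Parseval's identity $\sum_y\nu(y)^2\ge s^2$, so $\nu$ has an atom of mass at least $s^2$. This atom cannot be $0$, by Lemma \ref{lem.support}. It cannot be nonzero either, because $x$ vanishes at the $(e^{-c}+o(1))n$ vertices that have no out-neighbor.
\end{proof}

\subsection{The common frequency of the entries}

The statements proved so far involve countably many parameters. By a diagonal argument there are events $\GG_n\subseteq\OO$ with $\pr(\OO\setminus\GG_n)\to0$ and the following property. Every sequence of graphs $G_n\in\GG_n$ converges locally, with $\C$, as in Subsection \ref{ss.model}, and satisfies each of the above whp statements for all large $n$. We require the same of the reversed graphs. We can now argue deterministically along such sequences.

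\begin{prop}\label{prop.scale}
Let $G_n\in\GG_n$, and let $x=x^{(n)}$ be a general eigenvector of $G_n$. Let $t=t_n\ge1/n$ be a median of the numbers $\nu(x_v)$, $v\in\C$.

1) For every $\eps>0$ there is an $M$ such that for large $n$, all but $\eps n$ vertices $v\in\C$ satisfy $t/M\le\nu(x_v)\le Mt$.

2) We have $t_n\to0$.
\end{prop}

\begin{proof}
\emph{Part 1).} Let $\eps<\beta^2/3$. Take $\delta$ and $K$ from Lemma \ref{lem.path}. Take $\kappa$ from Lemma \ref{lem.pin} for $\delta/K$, and put $\theta=\kappa/c$. For $s>0$ let $Z(s)$ be the set of vertices $v$ with $\nu(x_v)\ge s$ that have an out-neighbor in $\Phi=\{u:\nu(x_u)\le\theta s\}$. If $s<1/(\kappa n)$, then $\Phi$ is empty. Otherwise \eqref{eq.one} gives $p(v;\E_1(\Phi))\le\kappa s$. In both cases $|Z(s)|\le\delta n/K$.

Take a path of length at most $K$ that avoids $\bigcup_{0\le i<K}Z(\theta^is)$ and starts at a vertex $v$ with $\nu(x_v)\ge s$. It ends at a vertex $u$ with $\nu(x_u)\ge\theta^Ks$. By Lemma \ref{lem.path}, the sets
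\[
\{v\in\C:\nu(x_v)\ge s\}\quad\text{and}\quad\{v\in\C:\nu(x_v)<\theta^Ks\}
\]
cannot both have $\eps n$ elements. Applying this with $s=t$ and $s=2\theta^{-K}t$ proves the claim, with $2\eps$ in place of $\eps$.

\emph{Part 2).} Suppose that $t_n$ stays bounded away from $0$ along a subsequence. By part 1), for every $\eps>0$ the entries at all but $\eps n$ vertices of $\C$ lie in a set of bounded size.

Take $L$ from Lemma \ref{lem.upstream} for $\eps_0/2$. If $v$ starts at most $L$ walks as in that lemma, then iterating the eigenvalue equation writes $x_v$ as a sum of at most $L$ terms $\la^{-k}x_u$. Here $k\le L$, and $u\in\C$ is within distance $L$ of $v$. If $\eps$ is small, then \eqref{eq.ui} shows that all but $\eps_0n$ entries of $x$ lie in a set of bounded size. This contradicts Lemma \ref{lem.few}.
\end{proof}

Let $Y_\la$ be the set of vertices at which some \emph{left} eigenvector for $\la$ is nonzero. Apply the proposition to the reversed graph. There the value $0$ has frequency at least $e^{-c}-o(1)$, so we get
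\begin{equation}\label{eq.left}
|\C\setminus Y_\la|=o(n)
\end{equation}
uniformly over $\GG_n$ and over the eigenvalues $\la$. If $w\in Y_\la$, then at $z=\la$ the row equation of $w$ is a consequence of the other row equations.

\section{Eigenvectors that vanish at a vertex}\label{s.vanish}

We now prove Proposition \ref{prop.main}. Both parts use the following remark. If $\la$, $x$ and $\E$ are determined by the rows other than $\rho_w$, then conditionally on those rows
\begin{equation}\label{eq.ratio}
\mathbb E\left[\frac{\mathbf 1\{\rho_w\in\E,\ x(\rho_w)=\la x_w\}}{p(w;\E)}\right]\le1,
\end{equation}
where $0/0=0$. Whenever we pick a general eigenvector from a subspace, we use a fixed rule that depends only on the subspace. The rule picks a nonzero vector whose only equalities between entries are those valid on the whole subspace.

\subsection{Eigenvalues of bounded degree}

\begin{proof}[Proof of Proposition \ref{prop.main}, part 1)]
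There are finitely many algebraic integers of degree at most $D$ whose conjugates all have modulus at most $R$. By Lemma \ref{lem.radius} it suffices to treat a fixed $\la\neq0$.

Fix $\alpha>0$. If $\la$ is an eigenvalue, pick a general $x\in E_\la$, and put
\[
\E=\E_1(\{u:\nu(x_u)\le\alpha\}),\qquad
\Sigma=\sum_{w\in Y_\la}\frac{\mathbf 1\{\rho_w\in\E\}}{p(w;\E)} .
\]
Otherwise let $\Sigma=0$. For $w\in Y_\la$, the space $E_\la$ is the solution space of the row equations other than that of $w$. So $\mathbb E\Sigma\le n$ by \eqref{eq.ratio}.

Suppose that $\GG_n$ holds and $\la$ is an eigenvalue. Every vertex of $\C$ has an out-neighbor in $\C$. By Proposition \ref{prop.scale}, \eqref{eq.ui} and \eqref{eq.left}, all but $o(n)$ vertices $w\in\C$ satisfy $w\in Y_\la$ and $\rho_w\in\E$. Moreover $p(w;\E)\le c\alpha$ by \eqref{eq.one}. Hence $\Sigma\ge(\beta^2-o(1))n/(c\alpha)$. By Markov's inequality this has probability at most $c\alpha/\beta^2+o(1)$, and $\alpha$ was arbitrary.
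\end{proof}

\subsection{Eigenvalues of large degree}

Call an eigenvalue $\la$ \emph{bad} if $\C$ can be reached from vertex $1$ and the space $X_\la=\{f\in E_\la:f_1=0\}$ is nonzero. For a bad $\la$ pick a general eigenvector $x\in X_\la$.

We attach to $(\la,x)$ a weighted family of sets of rows, which we call \emph{tests}. For $\mathbf u=(u_0,\dots,u_d)\in[n]^{d+1}$, let $V_{\mathbf u}\subseteq\CC$ be the $\Q$-linear span of the differences $x_{u_l}-x_{u_0}$. For all integers $m,i,d\ge1$ and all $\mathbf u\in[n]^{d+1}$, the tests are
\begin{align*}
&\E_2\big(\{u:\nu(x_u)\le2^m/n\}\big)&&\text{with weight }m^{-2},\\
&\E_1\big(\{u:\nu(x_u+\la^iV_{\mathbf u})\le2^{-m}\}\big)&&\text{with weight }m^{-2}2^{-i-d}n^{-d-1}.
\end{align*}
If a set occurs several times, its weights are added. The total weight is less than $4$.

\begin{defi}[Score]
The \emph{score} of a bad eigenvalue is
\[
\mathrm{sc}(\la)=\frac1{n^2}\sum_{w\in\C\cap Y_\la}\ \sum_{\text{tests }\E}\mathrm{weight}(\E)\,\frac{\mathbf 1\{\rho_w\in\E\}}{p(w;\E)} .
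\]
\end{defi}

\begin{lemma}\label{lem.score}
We have $\mathbb E\sum_{\la\text{ bad}}\mathrm{sc}(\la)\le4$.
\end{lemma}

\begin{proof}
Fix $w$ and reveal the rows other than $\rho_w$. The vertex $w$ can contribute only if there is a path from $1$ to $w$, and this does not depend on $\rho_w$. Consider the system formed by the revealed row equations and the equation $f_1=0$. Up to sign, its determinant is
\[
\det(z-A)\,\big((z-A)^{-1}\big)_{1w}=\det(z-A)\sum_{k\ge0}(A^k)_{1w}z^{-k-1}.
\]
If the path exists, this is a nonzero polynomial of degree less than $n$.

If $\la$ is bad and $w\in Y_\la$, then $X_\la$ is the solution space of the system at $z=\la$. So $\la$ is one of fewer than $n$ roots, and each root determines $x$ and the tests without reference to $\rho_w$. Now apply \eqref{eq.ratio} and sum over the tests, the roots and $w$.
\end{proof}

It remains to show that a bounded score forces a bounded degree. We use two classical results of additive combinatorics; see \cite[Chapters 2 and 5]{TVb}.
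\begin{itemize}
\item \emph{The Balog--Szemer\'edi--Gowers theorem.} Suppose that a finite subset $\A$ of an abelian group has at least $\gamma|\A|^3$ solutions of $a_1+a_2=a_3+a_4$. Then there is an $\A'\subseteq\A$ with $|\A'|\ge\gamma'|\A|$ and $|\A'+\A'|\le|\A'|/\gamma'$, where $\gamma'>0$ depends only on $\gamma$.
\item \emph{Freiman's lemma.} A finite set $\A'$ of affine dimension $d$ in a rational vector space satisfies $|\A'+\A'|\ge(d+1)|\A'|-d(d+1)/2$. In particular $d\le2|\A'+\A'|/|\A'|$.
\end{itemize}

\begin{lemma}\label{lem.degree}
For every $Q$ there is a $D$ such that for all large $n$, on $\GG_n$, every bad eigenvalue with score at most $Q$ has degree at most $D$.
\end{lemma}

\begin{proof}
Suppose not. Then along a subsequence there are graphs $G_n\in\GG_n$ and bad eigenvalues $\la=\la_n$ with scores at most $Q$ and degrees tending to infinity. Let $t$ be the median of Proposition \ref{prop.scale}. Passing to a subsequence, either $nt\to\infty$ or $nt$ is bounded. Put $\tau=t$ in the first case and $\tau=1/n$ in the second. Part 1) of Proposition \ref{prop.scale} holds with $\tau$ in place of $t$. Below, $n$ is large and all constants are independent of $n$.

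Call $v\in\C$ \emph{$\kappa$-rare} for $\E$ if $\rho_v\in\E$ and $p(v;\E)<\kappa\tau$. In both cases there are few rare vertices.
\begin{itemize}
\item[(a)] Let $nt\to\infty$. For every $\delta>0$ there is a $\kappa>0$ such that each $\E_j(\Phi)$ has at most $\delta n$ vertices that are $\kappa$-rare. This follows from Lemma \ref{lem.pin} with $s=\tau/M$, where $M$ comes from Proposition \ref{prop.scale}.
\item[(b)] Let $\tau=1/n$. A test of weight $\omega$ has at most $(Q\kappa/\omega+o(1))n$ vertices that are $\kappa$-rare. This follows from the bound on the score and \eqref{eq.left}.
\end{itemize}

\medskip
\noindent\emph{Step 1. Many entries lie in a rational affine subspace of bounded dimension.}

By local convergence, for some $b>0$ at least $4bn$ vertices of $\C$ have two or more edges into $\C$. Take $M=2^m$ large, and put $\Phi=\{u:\nu(x_u)\le M\tau\}$ and $\E=\E_2(\Phi)$. In case (b) this is a test of weight at least $m^{-2}$. By Proposition \ref{prop.scale} and \eqref{eq.ui}, at least $3bn$ vertices $v\in\C$ satisfy $\rho_v\in\E$ and $\tau/M\le\nu(x_v)\le M\tau$. By (a) or (b), for some $\kappa>0$ at least $2bn$ of them also satisfy $p(v;\E)\ge\kappa\tau$.

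These vertices carry at most $M/\tau$ different values. Discard the values carried by fewer than $b\tau n/M$ of them. We are left with a set $B\subseteq\C$ of at least $bn$ vertices. Its set of values $\A$ satisfies $b/(M\tau)\le|\A|\le M/\tau$, and each value is taken at least $b\tau n/M$ times on $B$.

Let $\mu=\frac1n\sum_{v\in B}\delta_{\la x_v}$, and let $\check\nu_\Phi$ be the reflection of $\nu_\Phi$ in the origin. We have $\|\nu_\Phi\|_2^2\le M\tau$. By \eqref{eq.two} and the Cauchy--Schwarz inequality,
\[
b\kappa\tau\le c^2\langle\mu*\check\nu_\Phi,\ \nu_\Phi*\pi\rangle
\le c^2\|\mu*\check\nu_\Phi\|_2\,(M\tau)^{1/2}.
\]
Taking Fourier transforms and using the same inequality again,
\[
\|\mu*\check\nu_\Phi\|_2^2\le\|\mu*\mu\|_2\,\|\nu_\Phi*\nu_\Phi\|_2\le\|\mu*\mu\|_2\,(M\tau)^{1/2}.
\]
So $\|\mu*\mu\|_2^2$ is at least a positive constant times $\tau$. Since $\mu\le M\tau\mathbf 1_{\la\A}$, the equation $a_1+a_2=a_3+a_4$ has at least $\gamma|\A|^3$ solutions in $\A$, for some $\gamma>0$. By the two results quoted above, a positive proportion of $\A$ lies in an affine $\Q$-subspace of bounded dimension. This subspace contains $x_v$ for a positive proportion of the vertices $v\in\C$.

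\medskip
\noindent\emph{Step 2. A minimal subspace.}

Let $d$ be the least dimension for which such subspaces exist along some subsequence, and pass to this subsequence. We get $\eps>0$ and affine $\Q$-subspaces $L=L_n$ of dimension $d$ such that
\[
F=\{v\in\C:x_v\in L\}
\]
has at least $3\eps n$ elements. By minimality,
\begin{equation}\label{eq.minimal}
\max_{\dim L'<d}\big|\{v\in\C:x_v\in L'\}\big|=o(n).
\end{equation}
Proposition \ref{prop.scale} shows that $d\ge1$.

Let $V$ be the linear subspace parallel to $L$. Choose $u_0,\dots,u_d\in F$ one by one, so that each entry lies outside the affine span of the previous ones. By \eqref{eq.minimal}, this gives at least $(\eps n)^{d+1}$ tuples $\mathbf u$ with $V_{\mathbf u}=V$. Therefore
\[
\E^{i,m}=\E_1\big(\{u:\nu(x_u+\la^iV)\le2^{-m}\}\big)
\]
is a test of weight at least $\eps^{d+1}2^{-i-d}m^{-2}$.

Take $\delta$ and $K$ from Lemma \ref{lem.path} for this $\eps$. By (a) or (b), there is a $\kappa_0>0$, \emph{independent of $m$}, with the following property. For $1\le i\le K$ and every fixed $m$, at most $\delta n/(6K)$ vertices are $(\kappa_0/m^2)$-rare for $\E^{i,m}$.

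\medskip
\noindent\emph{Step 3. Following the subspace along the edges.}

Choose a new $M$ such that $Z_0=\{v\in\C:\nu(x_v)>M\tau\}$ has at most $\delta n/3$ elements. We will choose constants $\alpha_0=\eps,\alpha_1,\dots,\alpha_K>0$ and put
\[
F_i=\{v\in\C:\nu(x_v+\la^iV)>\alpha_i\}.
\]
Note that $F\subseteq F_0$. For $i\ge1$, let $Z_i$ be the set of vertices in $F_{i-1}\setminus Z_0$ that have an out-neighbor in $\C\setminus F_i$. We claim that, given $\alpha_{i-1}$, the choice $\alpha_i=2^{-m}$ with $m$ large gives $|Z_i|\le\delta n/(3K)$.

The entries on $F_{i-1}$ lie in at most $1/\alpha_{i-1}$ cosets of $\la^{i-1}V$. If $H$ is one of them, then $\la H$ is a coset of $\la^iV$. So \eqref{eq.one} gives
\[
\pr_\rho\big(\rho\in\E^{i,m},\ x(\rho)\in\la H\big)\le c\,2^{-m}.
\]
Each value is taken at most $M\tau n$ times on $\C\setminus Z_0$. Summing over the cosets,
\[
\sum_{v\in F_{i-1}\setminus Z_0}p(v;\E^{i,m})\le\frac{cM2^{-m}\tau n}{\alpha_{i-1}} .
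\]
Every $v\in Z_i$ has $\rho_v\in\E^{i,m}$. So it is either $(\kappa_0/m^2)$-rare, or it contributes at least $\kappa_0\tau/m^2$ to this sum. Hence
\[
|Z_i|\le\frac{\delta n}{6K}+\frac{cM\,m^22^{-m}}{\kappa_0\alpha_{i-1}}\,n,
\]
and the claim follows.

\medskip
\noindent\emph{Step 4. The contradiction.}

If $\la^iV=V$ for some $1\le i\le K$, then $\la^i$ is an eigenvalue of a rational $d\times d$ matrix, so $\la$ has degree at most $dK$. This is false for large $n$. So each coset of $\la^iV$ meets $L$ in a set of dimension less than $d$. By \eqref{eq.minimal}, the set $Z_*=F\cap(F_1\cup\dots\cup F_K)$ has $o(n)$ elements.

Split $F$ into two disjoint sets of size at least $\eps n$. By Lemma \ref{lem.path} they are joined by a path $v_0,\dots,v_k$ with $1\le k\le K$ that avoids $Z_*\cup Z_0\cup\dots\cup Z_K$. The path lies in $\C$, because its endpoints do. By induction $v_i\in F_i$ for all $i\le k$. Thus $v_k\in F\cap F_k\subseteq Z_*$, a contradiction.
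\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.main}, part 2)]
Fix $Q$ and take $D$ from Lemma \ref{lem.degree}. Suppose that $\GG_n$ holds and there is a bad eigenvalue. Then its score exceeds $Q$ or its degree is at most $D$. The first possibility has probability at most $4/Q$, by Lemma \ref{lem.score}. The second has probability $o(1)$, by part 1). Since $\pr(\OO\setminus\GG_n)\to0$ and $Q$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
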